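\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\stab}{stab}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\begin{document}
\title{The degrees in which the integral cohomology of\\ moduli spaces of graphs stabilizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q_m$ and $\hat Q_m$ be the moduli spaces of pointed and unpointed graphs of rank $m$. By theorems of Jensen and Galatius, $H^{4k+1}(Q_m;\Z)$, $H^{4k+1}(\hat Q_m;\Z)$ and $H^{4k+2}(\hat Q_m;\Z)$ do not stabilize as $m\to\infty$ for any $k\ge1$. We settle every degree: $H^i(Q_m;\Z)$ stabilizes exactly when $i\le4$, and $H^i(\hat Q_m;\Z)$ stabilizes exactly when $i\le3$. The space $Q_m$ is always $3$-connected and $\hat Q_m$ is always $2$-connected. In each degree $i\ge6$, the torsion at each fixed odd prime has unbounded rank. We also determine the stable degrees with $\F_p$ coefficients for $p\ge5$.
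\end{abstract}

\section{Introduction}

Write $X_m$ for the spine of auter space \cite{HV1} and $\hat X_m$ for the spine of outer space \cite{CV}. The quotients
\[Q_m=X_m/\Aut(F_m),\qquad \hat Q_m=\hat X_m/\Out(F_m)\]
are the moduli spaces of pointed and unpointed graphs of rank $m$. Their rational cohomology is that of the two groups, and is independent of $m$ for large $m$ \cite{HV1,HV3}. Jensen \cite{J1} discovered that their integral cohomology behaves differently. For each $k\ge1$ he proved that either $\Aut(F_m)$ has stable rational cohomology in degree $4k$, or $H^{4k+1}(Q_m;\Z)$ fails to stabilize. He gave similar alternatives for $H^{4k+1}(\hat Q_m;\Z)$ and $H^{4k+2}(\hat Q_m;\Z)$. Galatius \cite{G} later showed that the stable rational cohomology vanishes, so the second alternative always holds. As far as we know, the remaining degrees have stayed open.

We say that a sequence of groups \emph{stabilizes} if all but finitely many of its terms are isomorphic. Our main results are the following.

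\begin{thm}\label{t:aut}
The space $Q_m$ is $3$-connected for every $m\ge1$. The group $H^i(Q_m;\Z)$ stabilizes as $m\to\infty$ if and only if $i\le4$.
\end{thm}

\begin{thm}\label{t:out}
The space $\hat Q_m$ is $2$-connected for every $m\ge2$. The group $H^i(\hat Q_m;\Z)$ stabilizes as $m\to\infty$ if and only if $i\le3$.
\end{thm}

The stable groups are zero in positive degrees. The instability comes from the next theorem, in which the \emph{$p$-rank} of an abelian group is the dimension of the subgroup killed by $p$.

\begin{thm}\label{t:tors}
Let $p$ be an odd prime.
\begin{itemize}
\item[(a)] If $p\ge5$ and $n\ge3$, then $H^4(\hat Q_{p^n+1};\Z)$ has $p$-rank at least $\lfloor (n-1)/2\rfloor$.
\item[(b)] If $p\ge5$ and $q\ge7$ is a power of $p$, then $H^5(Q_{2q-1};\Z)$ and $H^5(\hat Q_{2q-1};\Z)$ have $p$-torsion. Moreover, the map $H^4(Q_{2q-1};\F_p)\to H^4(Q_{2q-2};\F_p)$ induced by adding a loop at the basepoint is not injective.
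\item[(c)] If $i\ge6$ and $m=(i-3)(p-1)p^n$, then the $p$-ranks of $H^i(Q_m;\Z)$ and $H^i(\hat Q_m;\Z)$ tend to infinity with $n$.
\end{itemize}
\end{thm}

In \cite{J1}, stability fails because ever larger primes occur as $m$ grows. Theorem \ref{t:tors} shows that one prime suffices. With the connectivity statements and the universal coefficient theorem, it gives

\begin{cor}
Let $p\ge5$. The maps $H^i(Q_{m+1};\F_p)\to H^i(Q_m;\F_p)$ are isomorphisms for all large $m$ if and only if $i\le3$. The group $H^i(\hat Q_m;\F_p)$ stabilizes if and only if $i\le2$.
\end{cor}

We do not determine the stable degrees with $\F_2$ coefficients.

The idea of producing torsion by comparing the quotient with the group is Jensen's. For $q=p$, the torsion of $H^5(Q_{2q-1};\Z)$ in part (b) is his, and our proof uses his graph $\Upsilon^2_{2p-1}$. His arguments rest on subgroups of order $p$, and in the unpointed case on calculations of Glover and Mislin \cite{GM}. We reach the other degrees with nonabelian $p$-groups on two generators, using functions on them that are additive on every proper subgroup but not on the whole group. For connectivity we use the height function of McEwen and Zaremsky \cite{MZ}, and study the quotients of its descending links. Simple connectivity and torsion for the tropical moduli spaces $\Delta_g$, which are different spaces, are treated in \cite{ACP}.

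Homology has integer coefficients unless we say otherwise. Section 2 sets up the spectral sequences. Section 3 proves that $Q_m$ is $3$-connected, and Section 4 treats $\hat Q_m$ in low degrees. In Section 5 we build cocycles from graphs with prescribed symmetry, and in Section 6 we evaluate them and finish the proofs.

\section{Basics about spectral sequences and the two spines}

The complex $X_m$ realizes the poset of marked pointed graphs of rank $m$, in which $\Gamma>\Gamma/E$ for each nonempty forest $E$. The basepoint has valence at least two and the other vertices have valence at least three. The complex $\hat X_m$ is defined likewise without basepoints. We allow separating edges, which does not change the equivariant homotopy types. The stabilizer of a vertex $\Gamma$ is the finite group $\Aut(\Gamma)$.

In both spines every finite subgroup has a contractible fixed set \cite{KV,J2}. So any complex with finite stabilizers maps equivariantly to the spine, uniquely up to equivariant homotopy. In particular there are maps $X_m\to\hat X_m$ and $Q_m\to\hat Q_m$.

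We use the isomorphisms
\begin{equation}\label{e:stable}
H_k(\Sigma_m)\cong H_k(\Aut(F_m))\cong H_k(\Out(F_m))\qquad(m\ge2k+4)
\end{equation}
of Galatius \cite{G} and Hatcher, Vogtmann and Wahl \cite{HV3}. For $k>0$ these groups are finite and independent of $m$, and they have no $p$-torsion if $k<2p-3$ \cite{N}. Hence $H_k(Q_m)$ and $H_k(\hat Q_m)$ are finite in this range, and are isomorphic to the torsion subgroups of the corresponding groups $H^{k+1}$.

Let a group $\Lambda$ act on a complex $Y$ with finite stabilizers, each fixing its cell pointwise. Write $Y_{h\Lambda}$ for the Borel construction. There is a spectral sequence \cite[VII.7]{B}
\[E^2_{r,s}=H_r(Y/\Lambda;H_s(\stab))\Rightarrow H_{r+s}(Y_{h\Lambda}).\]
Call $Y$ \emph{$2$-acyclic} if $\tilde H_i(Y)=0$ for $i\le2$. In that case we get an exact sequence
\begin{equation}\label{e:five}
H_2(\Lambda)\to H_2(Y/\Lambda)\to E^2_{0,1}\to H_1(\Lambda)\to H_1(Y/\Lambda)\to0.
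\end{equation}
The group $E^2_{0,1}$ is generated by \emph{symbols} $[x,g]$ with $gx=x$. A symbol is additive in $g\in\stab(x)$, is invariant under $\Lambda$, and does not change when $x$ moves within a component of $Y^g$.

\begin{lemma}\label{l:crit}
Let $Y$ be $2$-acyclic. Suppose that $H_2(\stab(x))\to H_2(\Lambda)$ is onto for some point $x$, and that $H_1(\stab(x_*))\to H_1(\Lambda)$ is an isomorphism for some point $x_*$. Call a symbol \emph{standard} if it equals one of the form $[x_*,g]$. If every symbol is standard, then $Y/\Lambda$ is $2$-acyclic.
\end{lemma}

\begin{proof}
The first map in \eqref{e:five} is zero and the third is an isomorphism.
\end{proof}

Now fix an odd prime $p$. Let $J_n(Y)$ be the reduced homology, with $\Z_{(p)}$ coefficients, of the mapping cone of $Y_{h\Lambda}\to Y/\Lambda$. It lies in an exact sequence
\begin{equation}\label{e:J}
H_n(Y/\Lambda;\Z_{(p)})\to J_n(Y)\to H_{n-1}(Y_{h\Lambda};\Z_{(p)}).
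\end{equation}
The rows $s\ge1$ of the spectral sequence, localized at $p$, form a spectral sequence converging to $J_{r+s+1}(Y)$. Its lowest row gives a natural edge map
\[J_{r+2}(Y)\to H_r(Y/\Lambda;H_1(\stab))_{(p)},\]
which is onto for $r\le1$. An equivariant $r$-cocycle with values in the groups $\Hom(\stab,\F_p)$ therefore defines a homomorphism $J_{r+2}(Y)\to\F_p$.

To construct such cocycles we start from a finite $p$-group $G$ and a function $\psi:G\to\F_p$ of one of two types.
\begin{itemize}
\item \emph{Cyclic type:} $G$ is cyclic and $\psi$ is a surjective homomorphism. Then $\psi$ vanishes on every proper subgroup.
\item \emph{Rank two type:} the Frattini quotient of $G$ is $\F_p^2$, and $\psi$ comes from a function on $\F_p^2$ that is linear and nonzero on one line and zero elsewhere. Every proper subgroup maps into a line, so $\psi$ is a homomorphism on it.
\end{itemize}
A \emph{local cocycle of degree $a$} assigns a function $\beta(\sigma,K):K\to\F_p$ to each $a$-simplex $\sigma$ of $\hat X_m$ and each subgroup $K\le\stab(\sigma)$ isomorphic to $G$. This function must be a sum of functions $\psi\circ\theta$ for isomorphisms $\theta:K\to G$, and we require:
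\begin{itemize}
\item[(L1)] $\beta$ is $\Out(F_m)$-equivariant;
\item[(L2)] $\beta(\,\cdot\,,K)$ is a cocycle on $\hat X_m^K$ for each $K$;
\item[(L3)] $\beta(\sigma,K)=0$ unless $K$ is a Sylow subgroup of $\stab(\sigma)$.
\end{itemize}

Let $\cE$ be an $\Out(F_m)$-complex whose stabilizers are finite $p$-groups and in which every finite $p$-subgroup has a contractible fixed set. Then $\cP=\hat X_m\times\cE$ has the same properties. The fibers of $\cP/\Out(F_m)\to\hat Q_m$ have the form $\cE/H$ with $H$ finite. They are $\Z_{(p)}$-acyclic by transfer, because $\cE/S$ is contractible for a Sylow $p$-subgroup $S$ of $H$. Thus $J_*(\cP)=J_*(\hat X_m)$.

Given $\beta$, define an $a$-cochain $\tilde\beta$ on $\cP$ whose value on each cell is a function on its stabilizer. On a cell $\sigma\times v$, with $v$ a vertex and with stabilizer $K\cong G$, the value is $\beta(\sigma,K)$. On all other cells it is zero. The coboundary $\delta\tilde\beta$ is formed by restricting functions.

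\begin{lemma}\label{l:local}
In the cyclic type $\tilde\beta$, and in the rank two type $\delta\tilde\beta$, is a cocycle with values in $\Hom(\stab,\F_p)$. So $\beta$ defines a homomorphism $\bar\beta$ to $\F_p$, from $J_{a+2}(\hat X_m)$ in the cyclic type and from $J_{a+3}(\hat X_m)$ in the rank two type. If $\beta$ vanishes on an invariant subcomplex $X'$, then $\bar\beta$ kills the image of $J_*(X')$.
\end{lemma}

\begin{proof}
Let $K\cong G$. On $\cP^K$, the restriction of $\tilde\beta$ to $K$ is the pullback of $\beta(\,\cdot\,,K)$, since by (L3) both vanish on cells whose stabilizer is larger than $K$. By (L2), $\delta\tilde\beta$ vanishes on cells with stabilizer isomorphic to $G$. On any other cell, $\delta\tilde\beta$ is a signed sum of restrictions of functions $\psi\circ\theta$ to proper subgroups. This is zero in the cyclic type and a homomorphism in the rank two type. The last assertion holds because $J_*(X'\times\cE)=J_*(X')$.
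\end{proof}

The next lemma supplies classes on which to evaluate $\bar\beta$. Suppose that $G\le\Aut(F_m)$; it then embeds in $\Out(F_m)$. Let $\Pi\to\Aut(F_m)$ be a homomorphism whose image centralizes $G$. Let $\Omega$ be a contractible free $\Pi$-complex with an equivariant simplicial map to $\hat X_m^G$. For $z\in H_a(\Pi)=H_a(\Omega/\Pi)$, write $\beta(z):G\to\F_p$ for the value on $z$ of the pullback of $\beta(\,\cdot\,,G)$.

\begin{lemma}\label{l:eval}
\begin{itemize}
\item[(i)] In the cyclic type, for each $g\in G$ there is a class in $J_{a+2}(X_m)$ on whose image $\bar\beta$ takes the value $\pm\beta(z)(g)$.
\item[(ii)] In the rank two type, let $g_1g_2g_3=1$ in $G$. Suppose that for each $i$ the homomorphism from $\Pi$ extends to a group $\Pi_i\ge\Pi$ whose image centralizes $g_i$, and that $z$ vanishes in $H_a(\Pi_i)$. Then there is a class in $J_{a+3}(X_m)$, independent of $\beta$, on whose image $\bar\beta$ takes the value $\pm\sum_i\beta(z)(g_i)$.
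\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ act trivially on $\Omega$, and write $CBG$ for the cone on $BG$. The relative chains computing $J_*(\Omega)$ for the group $\Pi\times G$ are those of $(\Omega/\Pi)\times(CBG,BG)$. For (i), take the product of $z$ with the cone on the loop $g$.

For (ii), let $\Lambda$ be the amalgam of $\Pi\times G$ with the three groups $\Pi_i\times\langle g_i\rangle$ along the subgroups $\Pi\times\langle g_i\rangle$. It maps to $\Aut(F_m)$. Let $Y$ be the corresponding tree of spaces, built from $\Omega$, the spaces $E\Pi_i$, and cylinders on $\Omega$, with the finite factors acting trivially. Then $Y/\Lambda$ is the union, along $\Omega/\Pi$, of the mapping cylinders of the maps $\Omega/\Pi\to B\Pi_i$.

Choose a chain $c_i$ with $\partial c_i=z$ in the $i$th mapping cylinder. Let $\omega_i$ be the relative $2$-cycle of $(CB\langle g_i\rangle,B\langle g_i\rangle)$ given by the cone on $g_i$. Since $g_1g_2g_3=1$, we have $\sum\omega_i=\partial\omega$ in $(CBG,BG)$. So
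\[\sum_i c_i\times\omega_i-(-1)^a z\times\omega\]
is a cycle. It defines a class in $J_{a+3}(Y)$ whose edge image is $\sum c_i\otimes g_i$. We map this class to $J_{a+3}(X_m)$.

To evaluate, choose a cellular equivariant map $Y\to\cP$ that sends $\Omega$ into $\cP^G$, lifting the given map up to homotopy. Then
\[\Bigl\langle\delta\tilde\beta,\sum c_i\otimes g_i\Bigr\rangle=\sum\tilde\beta(\partial c_i)(g_i)=\sum\beta(z)(g_i).\qedhere\]
\end{proof}

\section{Graphs with basepoints}

The \emph{level} of a vertex is its combinatorial distance from the basepoint. For a vertex $v$ other than the basepoint, let $D(v)$ be the set of half-edges at $v$ that lead to a lower level. Let $U(v)$ be the set of remaining half-edges at $v$, and put $d(v)=|D(v)|$.

A blow-up at $v$ is a set of compatible partitions of the half-edges at $v$ into two parts, each with at least two elements. For a finite set $D$, let $T(D)$ be the simplicial complex of compatible sets of such partitions of $D$. It is empty if $|D|=3$, and otherwise has the homotopy type of a wedge of $(|D|-4)$-spheres \cite{V}. Let $S(v)\subset T(D(v)\cup U(v))$ be spanned by the partitions that separate $D(v)$.

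Let $n_i$ be the number of vertices of level $i$, and let $d_i$ be the sum of $(\text{valence}-2)$ over the vertices of all other levels. The \emph{height} of $\Gamma$ is $(d_0,-n_1,d_1,-n_2,d_2,\dots)$, ordered lexicographically. We use the following facts from \cite[\S\S2, 4]{MZ}.
\begin{itemize}
\item Adjacent vertices of $X_m$ have different heights, and the roses are lowest.
\item Collapsing a forest lowers the height exactly when the forest does not join two vertices of the lowest level it meets.
\item A blow-up lowers the height exactly when it is trivial at the basepoint and, at the lowest level where it is nontrivial, uses a partition from some $S(v)$.
\end{itemize}
The descending link of $\Gamma$ is the join of the poset of descending forests and the poset of descending blow-ups.

Write $D^{*U}$ for the join of copies of the discrete set $D$ indexed by $U$. Its vertices are the pairs $(e,f)\in U\times D$. Define
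\[M(v)=\begin{cases}\text{a point}&d(v)=1,\\ D(v)^{*U(v)}&d(v)=2,\\ T(D(v))*D(v)*D(v)^{*U(v)}&d(v)\ge3.\end{cases}\]
We call the middle factor in the last line the \emph{extra copy} of $D(v)$. Let $M(\Gamma)$ be the join of all the $M(v)$.

\begin{lemma}\label{l:model}
The quotients by $\Aut(\Gamma)$ of the descending link and of $M(\Gamma)$ have the same homology.
\end{lemma}

\begin{proof}
Discarding the partitions that lie in no $S(v)$ retracts the descending blow-ups equivariantly onto the join of the $S(v)$, as in \cite{MZ}.

The simplices of the join of the $D(v)$ are descending forests. Let $E$ be any descending forest, with lowest level $i$. The simplices contained in $E$ form the join of the sets $D(v)\cap E$. Some $v$ of level $i+1$ has $D(v)\cap E\neq\emptyset$, and each such intersection is a single edge. So this join is contractible, equivariantly for the stabilizer of $E$. By the equivariant fiber lemma \cite{TW}, the descending link is equivariantly equivalent to the join of the complexes $D(v)*S(v)$.

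We compare the open cones on $D(v)*S(v)$ and on $M(v)$, writing $D=D(v)$ and $U=U(v)$. There is nothing to do if $|D|=1$. If $|D|=2$, the cone on $D$ is a line, and the cone on $S(v)$ is the space of $U$-tuples of points of this line modulo translation. Their product is the cone on $D^{*U}$.

If $|D|\ge3$, a point of the cone on $S(v)$ is a metric tree $t$ in the cone on $T(D)$, with its leaves extended to infinite rays, together with a $U$-tuple of points of $t$. Collapsing the bounded edges of $t$ gives a $U$-tuple of points in the cone on $D$. This defines a surjection onto the cone on $T(D)*D^{*U}$. It commutes with scaling, only the origin maps to the origin, and every fiber is a product of finite trees.

We obtain an equivariant surjection from the join of the $D(v)*S(v)$ to $M(\Gamma)$ with fibers of the same kind. A product of finite trees modulo a finite group of isometries is contractible. The Vietoris--Begle theorem, applied to the quotients, finishes the proof.
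\end{proof}

\begin{prop}\label{p:link}
If $\Gamma$ is not a rose, then $M(\Gamma)/\Aut(\Gamma)$ is $2$-acyclic.
\end{prop}

\begin{proof}
Write $M=M(\Gamma)$ and $G=\Aut(\Gamma)$. If some $d(v)=1$, then $M$ has an invariant simplex as a join factor, and $M/G$ is contractible.

Suppose next that some vertex with $d(v)=2$ carries a loop. The flips of all such loops generate a normal subgroup. In the quotient by this subgroup, each such loop contributes a join factor which is a circle modulo a reflection, that is, an arc. The quotient contracts equivariantly to the barycenter of the midpoints of these arcs, so $M/G$ is again contractible. From now on we exclude both situations.

Let $W$ be the set of vertices of level one, and let $R$ be the join of the $M(v)$ over the vertices of higher level. Then $R$ is connected unless there is no such vertex, or there is exactly one and it is trivalent. In the latter case this vertex has $d(v)=3$, and $R$ consists of three points.

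\medskip\noindent
CASE 1: $|W|\ge2$ or $R$ is connected.

The permutations of parallel edges from the basepoint form a normal subgroup $N=\prod_{w\in W}\Sym D(w)$ of $G$. The space $Z=M/N$ is the join of $R$ and the spaces $A_w=M(w)/\Sym D(w)$. Each $A_w$ is connected, since $M(w)$ is connected or is a single copy of $D(w)$. Thus $Z$ is $2$-acyclic.

Choose $f\in D(w)$, and take the barycenter of the simplex of $M(w)$ consisting of $f$ in every copy of $D(w)$. Its image $a_w\in A_w$ does not depend on $f$. The barycenter $x_*$ of the points $a_w$ is fixed by $G/N$. By Lemma \ref{l:crit}, it suffices to show that every symbol for the action of $G/N$ on $Z$ is standard. We represent a symbol by $x\in M$ and $g\in\stab_G(x)$. We may assume that $g$ has order a power of a prime $p$, possibly $2$.

The set $Z^g$ is the join of $R^g$ with one nonempty space for each orbit of $g$ on $W$. Hence it is connected, and the symbol is standard, if
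\begin{equation}\label{e:easy}
g\text{ is not transitive on }W,\quad\text{or}\quad R^g\ne\emptyset.
\end{equation}
Assume that \eqref{e:easy} fails, and put $P=\langle g\rangle$. Within $M^g$ we may move $x$ to the barycenter of a simplex whose vertices form one $P$-orbit.

Fix $w\in W$. The element $g^{|W|}$ acts on $M(w)$ by a pair $(\tau,\eta)\in\Sym D(w)\times\Sym U(w)$, and $Z^g\cong A_w^\eta$. The fixed set of $(1,\eta)$ in $M(w)$ is connected or is a single copy of $D(w)$, and its image in $A_w$ contains $a_w$. So the symbol is standard whenever $(1,\eta)$ fixes the component of $x$ in $M(w)$. This disposes of orbits that meet $T(D(w))$ or the extra copy of $D(w)$.

The remaining orbits have the form $\{(e,f(e)):e\in O\}$, where $O$ is a $P$-orbit in $\bigcup_{w\in W}U(w)$ and $f$ is equivariant. We induct on $|O|$. If $|O|=|W|$, the previous paragraph applies. Otherwise choose $e\in O\cap U(w)$. Its stabilizer $P_e$ is strictly smaller than $P_w$. The subgroups of $P$ are totally ordered; let $P'\le P_w$ be the one containing $P_e$ with index $p$.

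We claim that $P'$ fixes the other endpoint $v$ of the edge of $e$. If $v\in W$, then $P_v=P_w$. If $v$ has level two and $P_v=P_e$, then $P_v$ fixes an element of $D(v)$, and hence a point of $M(v)$. That would give $R^g\ne\emptyset$. So $P_v$ is strictly larger than $P_e$, and the claim follows.

Thus $P'e$ consists of corresponding halves of $p$ parallel edges or loops, or else of the two halves of one loop. Every permutation of $P'e$ is induced by an automorphism $c$ of $\Gamma$ that fixes all vertices and all other edges. This automorphism moves no other element of $O$. Indeed, if $O$ contains the opposite half $\bar e$ of $e$, then an element of $P$ flips the edge, which forces $P'e=\{e,\bar e\}$.

The fibers of $f$ are the orbits of a subgroup of $P$ containing $P_e$. So $f$ is either injective on $O$ or constant on $P'e$. In both cases $c$ fixes $x$ after we compose it with a suitable element of $N$.

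Choose $c$ to agree with $g^{|O|/p}$ on $P'e$. The orbits of $gc^{-1}$ on $O$ have length $|O|/p$. Applying the induction hypothesis to the primary components of $gc^{-1}$ shows that $[x,gc^{-1}]$ is standard.

It remains to treat $[x,c]$. By additivity we may assume that $c$ induces a transposition of $P'e$. If $|W|\ge2$, then $c$ satisfies \eqref{e:easy}. If $|W|=1$, then $R$ is connected, and $c$ acts trivially on $M(v')$ for each $v'\ne v$ of level at least two. If there is no such $v'$, then $R=M(v)$. Here $d(v)\ge3$, since otherwise $v$ would carry a loop, and so $c$ fixes an element of $D(v)$. In all cases $R^c\ne\emptyset$, and Case 1 is complete.

\medskip\noindent
CASE 2: $W=\{w\}$, and $R$ is empty or consists of three points.

Put $D=D(w)$, $U=U(w)$ and $d=|D|$. The set $U$ consists of the halves of $\ell$ loops, together with halves of three parallel edges if $R\neq\emptyset$. The loops at the basepoint play no role, so we may take $G=\Sym D\times H$, where $H$ is $\Z/2\wr\Sigma_\ell$ or $(\Z/2\wr\Sigma_\ell)\times\Sigma_3$.

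If $d=2$, then $\ell=0$, and $M/G$ is the mapping cone of $\mathbb{RP}^2/\Sigma_2\to\mathbb{RP}^2/\Sigma_3$. These spaces are the quotients of a hemisphere and of a lune by an isometric involution, so both are contractible.

Let $d\ge3$. Write $M=D*M'$, using the extra copy of $D$, and choose $x_*$ in this copy. Then $M/G$ is the mapping cone of $M'/\stab(x_*)\to M'/G$. If $\dim M\le2$, then $R=\emptyset$ and $(d,\ell)$ is $(3,0)$, $(4,0)$, $(5,0)$ or $(3,1)$. Correspondingly $M'$ is empty, three points, the Petersen graph or $K_{3,3}$. In the first case $M/G$ is a point. In the other three, both quotients of $M'$ are trees, so $M/G$ is contractible.

Now suppose $\dim M\ge3$, so that $M$ is $2$-acyclic. We apply Lemma \ref{l:crit} to $M$. The group $\stab(x_*)=\Sigma_{d-1}\times H$ has the same abelianization as $G$. The subgroup $\Sigma_2\times\Sigma_{d-2}\times H$ fixes a point of $D$ or of $T(D)$. It surjects on $H_2(G)$ by the K\"unneth theorem, since $H_2(\Sigma_3)=0$ and $H_2(\Sigma_d)$ comes from $\langle(12),(34)\rangle$ for $d\ge4$.

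Consider a symbol $[x,g]$ with $g=(\tau,\eta)$. It is standard if $\tau$ fixes an element of $D$, because $x$ can then be moved into the extra copy of $D$. By additivity, it is also standard if $g$ is a product of such elements of $\stab(x)$. This covers all $x\in R$. So assume that $g$ has order a power of a prime $p$, and that $\tau$ fixes no element of $D$.

Suppose that $\tau$ fixes no point of $T(D)$. Then $\tau$ is a single cycle, since otherwise one of its cycles would define an invariant partition. Also $d=p$, since otherwise the orbits of the subgroup of order $p$ in $\langle\tau\rangle$ would define an invariant simplex. In particular $p$ is odd. We can move $x$ into $R$, or to the barycenter of an orbit $\{(e,f(e)):e\in O\}$. In the second case $f:O\to D$ is onto, with fibers of equal size. As $p$ is odd, every permutation of $O$ is induced by $H$. So every transposition of $D$ lifts to $\stab(x)$, and the symbol is standard.

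Suppose finally that $\tau$ fixes a point of $T(D)$. We can move $x$ to the barycenter of an orbit of partitions. Such an orbit is given by disjoint blocks $S_1,\dots,S_k\subset D$, each with at least two elements, permuted by $\tau$. Since $H$ fixes $x$, we may take $\eta=1$. Now $\tau$ is a product of transpositions and of exchanges of two blocks, all fixing $x$. Each of them fixes an element of $D$, unless $k=2$ and $D=S_1\cup S_2$. So we may assume that $D=S_1\cup S_2$ and that $\tau$ is an involution exchanging $S_1$ and $S_2$.

If $d\ge6$, move $x$ to the barycenter given by the blocks $S$ and $\tau S$, where $S\subset S_1$ has two elements. The argument just given then applies. If $d=4$, then $U\ne\emptyset$, and some $s\in H$ acts on $U$ as a transposition $(e\ e')$. The symbol $[x,s]$ is standard. The element $(\tau,s)$ fixes $x$ and the midpoint $y$ of the edge joining $(e,f)$ to $(e',\tau f)$, for any $f\in D$. So $[x,(\tau,s)]=[y,(\tau,s)]$. If $\tau'$ is the transposition of $f$ and $\tau f$, then $(\tau,s)=(\tau',s)(\tau'\tau,1)$. Both factors fix $y$ and an element of $D$. Hence $[x,\tau]$ is standard.
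\end{proof}

\begin{cor}\label{c:three}
The space $Q_m$ is $3$-connected for all $m\ge1$.
\end{cor}

\begin{proof}
Filter $Q_m$ by height. It is built from a point by attaching cones on quotients of descending links. These are $2$-acyclic by Lemma \ref{l:model} and Proposition \ref{p:link}, so $\tilde H_i(Q_m)=0$ for $i\le3$. By Armstrong's theorem \cite{A}, $\pi_1(Q_m)$ is the quotient of $\Aut(F_m)$ by the subgroup generated by the elements that have fixed points. This quotient is trivial, since $\Aut(F_m)$ is generated by involutions. Now apply the Hurewicz theorem.
\end{proof}

The connectivity cannot be improved in general, because $H_4(Q_4;\Q)=\Q$ \cite{HV2}.

\section{Graphs without basepoints}

\begin{lemma}\label{l:dihedral}
Let $g\in\Out(F_m)$ have prime power order. Then $g$ is conjugate to $g^{-1}$, and $g$ lies in a finite subgroup generated by images of elements of finite order of $\Aut(F_m)$.
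\end{lemma}

\begin{proof}
Realize $P=\langle g\rangle$ on a graph, subdivided so that no edge is inverted. In the quotient graph, choose a maximal tree greedily, taking edges with larger stabilizers first. Lift it to a tree $T$.

Each remaining orbit of edges has a representative $e$ running from some $u\in T$ to $cv$, with $v\in T$ and $c\in P$. The subgroups of $P$ are totally ordered, so by the choice of the tree $\stab(e)$ fixes the path in $T$ from $v$ to $u$. We can therefore slide the edges of this orbit equivariantly until $e$ runs from $u$ to $cu$.

On the resulting graph, define an involution $r$ by $r(ht)=h^{-1}t$ for $h\in P$ and $t\in T$, and by sending $he$ to the reverse of $(hc)^{-1}e$. Then $rgr=g^{-1}$.

An automorphism of a graph that fixes a point lifts to an element of finite order of $\Aut(F_m)$. If $g$ fixes a vertex, we are done. Otherwise all vertex stabilizers are proper, and connectedness forces one of the elements $c$ to generate $P$. Then $r$ fixes $T$, and $cr$ fixes the midpoint of $e$. These two elements generate a dihedral group containing $g$.
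\end{proof}

\begin{cor}\label{c:two}
The space $\hat Q_m$ is $2$-connected for all $m\ge2$.
\end{cor}

\begin{proof}
Simple connectivity follows as in Corollary \ref{c:three}. The coinvariants of $H_1(F_m)$ under $\Out(F_m)$ vanish, so $\Aut(F_m)\to\Out(F_m)$ is bijective on $H_1$ and onto on $H_2$.

Compare the sequences \eqref{e:five} for the two spines. Since $H_2(Q_m)=0$, the map $H_2(\Out(F_m))\to H_2(\hat Q_m)$ is zero. For $X_m$, the map $E^2_{0,1}\to H_1(\Aut(F_m))$ is an isomorphism. Fixed sets are connected, so a symbol for $\hat X_m$ depends only on its group element. By Lemma \ref{l:dihedral}, the group $E^2_{0,1}$ for $X_m$ maps onto the one for $\hat X_m$. The latter therefore injects into $H_1(\Out(F_m))$, and $H_2(\hat Q_m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tors}(a)]
Put $m=p^n+1$. There are $\lfloor(n-1)/2\rfloor$ pairs $k>l\ge1$ with $k+l=n$. For each, let
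\[G_k=\langle x,y\mid x^{p^k}=y^{p^l}=1,\ yxy^{-1}=x^{1+p^{k-1}}\rangle.\]
This group has order $p^n$ and exponent $p^k$, and its commutator subgroup is central of order $p$. The class of $y$ is the only element of the Frattini quotient satisfying $[y,u]=u^{p^{k-1}}$ for all $u\in G_k$. It is therefore fixed by every automorphism. Let $\psi_k$ be the function of rank two type with $\psi_k(y)=1$. It is invariant under $\Aut(G_k)$, so it is canonically defined on any group isomorphic to $G_k$.

For $K\cong G_k$ fixing a vertex $\Gamma$ of $\hat X_m$, put $\beta_k(\Gamma,K)=\psi_k$ if $K$ acts freely on $\Gamma$, and $\beta_k(\Gamma,K)=0$ otherwise. Condition (L1) is clear. Condition (L2) holds because equivariant collapses and blow-ups preserve freeness.

If $K$ acts freely, then $\Gamma/K$ has rank two, so its automorphism group has order dividing $24$. An element of $p$-power order in $\Aut(\Gamma)$ that normalizes $K$ therefore acts trivially on $\Gamma/K$, and so lies in $K$. A $p$-subgroup that is not Sylow is properly contained in its normalizer in some larger $p$-subgroup. This proves (L3).

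The free action of $G_k$ on its Cayley graph embeds it in $\Out(F_m)$. Choose a vertex $u$ of $\cP^{G_k}$ over this graph; its stabilizer is $G_k$. Put $g_1=y$, $g_2=x$ and $g_3=(yx)^{-1}$. By Lemma \ref{l:dihedral} there are elements $r_i\in\Out(F_m)$ inverting $g_i$. Let $c_i$ be an edge path in $\cP^{g_i}$ from $u$ to $r_iu$.

The chain $\sum c_i\otimes g_i$ has boundary $-2\,u\otimes(g_1+g_2+g_3)=0$, so it is a $1$-cycle with coefficients in $H_1(\stab)$. On this cycle $\delta\tilde\beta_k$ takes the value $-2\sum\psi_k(g_i)=-2$, while $\delta\tilde\beta_{k'}$ vanishes for $k'\ne k$.

The edge map from $J_3$ is onto, so the $\bar\beta_k$ together map $J_3(\hat X_m)$ onto $\F_p^{\lfloor(n-1)/2\rfloor}$. By \eqref{e:stable} and \eqref{e:J}, the finite group $H_3(\hat Q_m;\Z_{(p)})$ maps onto $J_3(\hat X_m)$.
\end{proof}

\section{Symmetry groups of graphs}

Let $G$ be a finite $p$-group and $A_0$ a nontrivial subgroup. Let $\Theta$ be the $G$-graph with basepoint $x_0$, with one further vertex for each coset $gA_0$, and with an edge $e_g$ from $x_0$ to $gA_0$ for each $g\in G$. We glue to $\Theta$ a collection of edges with loose \emph{ends} $(r,g)$, where $1\le r\le a$ and $g\in G$. There are two versions.
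\begin{itemize}
\item \emph{Chords.} Here $G=A_0=\Z/q$, written additively, and $a=2$. For each $g$ there is one edge, with ends $(1,g)$ and $(2,g)$. The resulting rank is $m=2q-1$.
\item \emph{Legs.} Here $G$ is noncyclic and is generated by subgroups $A_0,\dots,A_a$ of order $p$. For each $r\ge1$ there is a vertex for each coset $gA_r$, and an edge joins the end $(r,g)$ to the vertex $gA_r$. The resulting rank is $m=(a+1)(|G|-|G|/p)$.
\end{itemize}
For $y=(y_1,\dots,y_a)\in\Theta^a$, let $\Gamma_y$ be the $G$-graph obtained by gluing each end $(r,g)$ to the point $gy_r$.

Identify $F_m$ with the fundamental group of the graph in which every $y_r=x_0$. This embeds $G$ in $\Aut(F_m)$. Put $F=\pi_1(\Theta,x_0)$. Dragging one end around a loop in $\Theta$ gives an automorphism of $F_m$, and the automorphisms for different ends commute. We get a $G$-equivariant homomorphism to $\Aut(F_m)$ from a product of copies of $F$ indexed by the ends. For $K\le G$, let $\Pi(K)\cong F^{a[G:K]}$ be the subgroup of $K$-invariant elements of this product. Its image centralizes $K$. Put $\Pi=\Pi(G)=\pi_1(\Theta^a)$.

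Give the edges of $\Theta$ length one. Cut each cube of $\Theta^a$ into $a!$ simplices, according to the order of the distances of the $y_r$ from $x_0$. For $y$ interior to such a simplex, each $e_g$ is cut into $a+1$ segments. These form orbits $f_1,\dots,f_{a+1}$, numbered from $x_0$, and the faces of the simplex correspond to collapsing proper subsets of these orbits.

Let $\Omega$ be the universal cover of $\Theta^a$, barycentrically subdivided. Sliding the ends back to $x_0$ marks the graphs, and gives a $\Pi$-equivariant simplicial map $\Omega\to\hat X_m^G$. We are now in the setting of Lemma \ref{l:eval}.

Fix a model graph $B=\Gamma_y$, where the distances of the $y_r$ from $x_0$ lie in $(0,1)$ and increase strictly with $r$. For chords, take $y_1\in e_0$ and $y_2\in e_1$. For legs, take every $y_r$ on the edge $e_1$ labeled by the identity. The graph $B$ has $a$ free orbits of trivalent vertices. At every other vertex, the stabilizer acts simply transitively on the half-edges.

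\begin{lemma}\label{l:rigid}
Let $\phi:\Gamma\to B$ be a $G$-equivariant forest collapse, where $\Gamma$ is a vertex of $\hat X_m$.
\begin{itemize}
\item[(i)] The edges collapsed by $\phi$ are exactly those with nontrivial stabilizer.
\item[(ii)] If $E$ is an invariant forest of $\Gamma$, then the set of edges of $B$ that come from $E$ does not strictly contain $f_1\cup\dots\cup f_a$.
\item[(iii)] $G$ is a Sylow subgroup of $\Aut(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The edges of $B$ are permuted freely, and trivalent vertices cannot be blown up. Let $v$ be any other vertex. Since $p$ is odd, its stabilizer fixes a vertex of the tree $\phi^{-1}(v)$. Each edge of this tree separates at least two of the half-edges at $v$ from the fixed vertex. An element carrying one of these half-edges to another fixes that edge.

(ii) Adding another orbit to $f_1\cup\dots\cup f_a$ creates either a circuit in $\Gamma/G$, or a path of freely permuted edges between two vertices of $\Gamma$ with nontrivial stabilizers. The first is impossible because a quotient of a forest is a forest. For the second, note that the stabilizer of a component of $E$ fixes a vertex of it. Any vertex of the component with nontrivial stabilizer is joined to that vertex by edges with nontrivial stabilizers. This excludes such a path.

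(iii) It suffices to show that $n\in G$ whenever $n\in\Aut(\Gamma)$ normalizes $G$ and $\langle G,n\rangle$ is a $p$-group. By (i), $n$ acts on $B$, and hence on $B/G$. For chords, $B/G$ has four automorphisms. For legs, $B/G$ is a tree with valences at most three, and $n$ fixes its leaf $x_0$; the automorphisms with this property form a $2$-group. So $n$ acts trivially on $B/G$.

After multiplying by an element of $G$, we may assume that $n$ fixes the first segment of the edge of $\Theta$ labeled by the identity. It then fixes all segments of that edge, and the chords or legs meeting it. For chords, it follows that $n$ commutes with the generator $1$ of $G$. For legs, $n$ normalizes each $A_r$, and so centralizes it, because $|A_r|=p$. In both cases $n$ centralizes $G$ and fixes an edge in every orbit. Thus $n$ acts trivially on $B$, and is trivial in $\Out(F_m)$.
\end{proof}

Let $\sigma=(\Gamma_0>\dots>\Gamma_a)$ be a simplex of $\hat X_m$ fixed by $K\cong G$, with $\Gamma_r=\Gamma_0/E_r$. A \emph{reading} of $(\sigma,K)$ is a pair $(\theta,\phi)$ with the following properties:
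\begin{itemize}
\item $\theta:K\to G$ is an isomorphism, and $\phi:\Gamma_0\to B$ is a $\theta$-equivariant forest collapse;
\item for each $r$, the set $\bar E_r$ of edges of $B$ that come from $E_r$ is $f_1\cup\dots\cup f_r$.
\end{itemize}
The group $G$ acts on readings by composition. Given $\psi$ of either type, define
\[\beta_B(\sigma,K)=\sum\psi\circ\theta,\]
with one term for each $G$-orbit of readings.

\begin{lemma}
The function $\beta_B$ is a local cocycle of degree $a$.
\end{lemma}

\begin{proof}
Condition (L1) is clear, and (L3) is Lemma \ref{l:rigid}(iii). For (L2), let $\Gamma_0>\dots>\Gamma_{a+1}$ be fixed by $K$. Equivariant collapses of $\Gamma_1$ onto $B$ correspond to those collapses of $\Gamma_0$ for which $\bar E_1=\emptyset$. So we can group the terms of the coboundary by pairs $(\theta,\phi)$ for $\Gamma_0$.

Such a pair gives a chain $\emptyset=\bar E_0\subseteq\bar E_1\subseteq\dots\subseteq\bar E_{a+1}$ of unions of orbits. It contributes to the $i$th face exactly when deleting $\bar E_i$ leaves the flag
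\[\emptyset\subset f_1\subset f_1\cup f_2\subset\dots\subset f_1\cup\dots\cup f_a.\]
If this happens for some $i$, then by Lemma \ref{l:rigid}(ii) the chain is this flag with one term repeated. Exactly two consecutive faces then contribute, and their contributions cancel.
\end{proof}

We will evaluate $\beta_B$ on $a$-cycles of $\Theta^a$. In a reading of an $a$-simplex of $\Omega$, the map $\phi$ is an isomorphism, because $\Gamma_0=\Gamma_y$ has as many edges as $B$. The forests $E_r$ are unions of orbits of segments. So if $\phi$ preserves $x_0$, it carries $f_r$ to $f_r$ for every $r\le a$. Consequently, each of the $a!$ simplices of a cube contains just one barycentric simplex that can have such a reading. Up to an overall sign, it is counted with the sign of the corresponding permutation.

\section{The integral cohomology of the quotients in higher degrees}

\begin{proof}[Proof of Theorem \ref{t:tors}(b)]
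Use chords, so $m=2q-1$. Let $\psi:\Z/q\to\F_p$ be reduction modulo $p$, and let
\[z=(e_0-e_{-1})\times(e_1-e_0)\in H_2(\Theta^2).\]
Consider first the readings that preserve $x_0$. In the square $e_s\times e_t$ put $h=t-s$. On the triangle where $y_1$ is closer to $x_0$, there is a reading exactly when $h$ is a unit. It is unique up to $G$, and $\theta$ is multiplication by $h^{-1}$, so it contributes $h^{-1}\psi$. On the other triangle, both $h$ and the orientation change sign, and the contribution is again $h^{-1}\psi$.

The four squares of $z$ have $h=1,0,2,1$, with coefficients $1,-1,-1,1$. They contribute $2(1-\frac12+1)\psi=3\psi$ in total. The reflection of $\Theta$ that exchanges its two vertices preserves $z$, so the readings that move $x_0$ contribute the same amount. Hence $\beta_B(z)=\pm6\psi\ne0$.

By Lemma \ref{l:eval}(i), $\bar\beta_B$ is nonzero on the image of $J_4(X_m)$. Since $p\ge5$ and $m\ge13$, we have $H_3(\Aut(F_m);\Z_{(p)})=0$. By \eqref{e:J}, the composite
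\[H_4(Q_m)\to H_4(\hat Q_m)\to J_4(\hat X_m)\to\F_p\]
is nonzero. Both homology groups are finite, so both have $p$-torsion, and so do the two groups $H^5$.

A graph with a loop cannot collapse onto $B$. The image of $X_{m-1}$ in $\hat X_m$ consists of such graphs. By Lemma \ref{l:local}, the composite above kills the image of $H_4(Q_{m-1})$. By Corollary \ref{c:three}, it is a nonzero element of $H^4(Q_m;\F_p)$ whose restriction to $Q_{m-1}$ is zero.
\end{proof}

For part (c) we use legs, with $a=i-4\ge2$. Let $\zeta$ be a primitive $p$th root of unity, and put $\lambda=1-\zeta$ and $\cR=\Z[\zeta]/\lambda^n$, where $n\ge3$. We measure valuations by powers of $\lambda$, so that $p$ has valuation $p-1$. Let
\[G=\cR\rtimes\langle\zeta\rangle\]
be the group of affine maps $u\mapsto\zeta^ku+b$ of $\cR$. It has order $p^{n+1}$ and Frattini quotient $\cR/\lambda\times\Z/p\cong\F_p^2$.

Let $s_b$ be the map $u\mapsto\zeta u+b$, and put $A(b)=\langle s_b\rangle$. These are distinct subgroups of order $p$. The subgroups $A(0)$ and $A(1)$ generate $G$, and $s_0A(b)s_0^{-1}=A(\zeta b)$. Write $\gamma_k$ for the automorphism $\zeta\mapsto\zeta^k$ of $\cR$.

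\begin{lemma}\label{l:affine}
For each $\theta\in\Aut(G)$ there are $k\in(\Z/p)^\times$, $v\in\cR^\times$ and $w\in\cR$ such that $\theta(A(b))=A(v\gamma_k(b)+w)$ for all $b$. They can be chosen so that $(k,v,w)=(1,1,0)$ only if $\theta$ is the identity.
\end{lemma}

\begin{proof}
The center of $G$ has index $p^n>p^2$. So $\cR$ is the only abelian subgroup of index $p$, and $\theta$ preserves it. Write $\theta(s_0)=s_w^k$. On $\cR$ we have $\theta(\zeta b)=\zeta^k\theta(b)$, so $\theta(b)=v_0\gamma_k(b)$ for a unit $v_0$. It follows that $\theta(s_b)=s_{v\gamma_k(b)+w}^k$, where $v=v_0/(1+\zeta+\dots+\zeta^{k-1})$.
\end{proof}

Fix an integer $L\ge1$, and suppose that $n>(a-1)L(p-1)+p$. For $1\le j\le L$ put $t_j=p^j(1+p\zeta)$. The \emph{$j$th family} is the leg construction with
\[A_0=A(0),\qquad A_r=A(t_j^{\,r-1})\quad(1\le r\le a).\]
Every family has rank $m=(a+1)(p-1)p^n$. Let $B_j$ be the model graph of the $j$th family, and let $z_j$ be the cycle
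\[(e_1-e_{s_0^{-1}})\times(e_1-e_{s_0})\times\dots\times(e_1-e_{s_0})\]
in its parameter space $\Theta^a$. Let $\psi$ be the function of rank two type with $\psi(s_1)=1$.

\begin{lemma}\label{l:diag}
We have $\beta_{B_j}(z_j)=\pm\psi$, and $\beta_{B_j}(z_{j'})=0$ for $j'\ne j$.
\end{lemma}

\begin{proof}
The cubes of $z_{j'}$ are the products of the edges labeled $s_0^{-\alpha_r}$, where $\alpha_1\in\{0,1\}$ and $\alpha_r\in\{0,-1\}$ for $r\ge2$. Consider the simplex of such a cube on which $y_{\pi(1)},\dots,y_{\pi(a)}$ are increasingly far from $x_0$. Follow the edge $e_1$ away from $x_0$. Record the stabilizer of the far vertex of each leg that we pass, and then that of the endpoint of $e_1$. These are the groups $A(b)$, with $b$ running through the list
\[\zeta^{\alpha_{\pi(1)}}t_{j'}^{\,\pi(1)-1},\ \dots,\ \zeta^{\alpha_{\pi(a)}}t_{j'}^{\,\pi(a)-1},\ 0.\]
The corresponding list for $B_j$ is $1,t_j,\dots,t_j^{a-1},0$.

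A reading preserves $x_0$, which is the only vertex fixed by $G$. Each $G$-orbit of readings has exactly one member that preserves the first segment of $e_1$. This member is determined by $\theta$. By Lemma \ref{l:affine}, the associated map $b\mapsto v\gamma_k(b)+w$ takes the first list to the second, except that it may interchange the last two entries.

This map preserves the valuations of differences. For $r<a$, compare the $r$th entry with the last two; for $r=a$, compare the last two with each other. We get $(\pi(r)-1)j'=(r-1)j$ for all $r$. Hence $\pi$ is the identity, and $j'=j$ because $a\ge2$. Write $t=t_j$.

Suppose that the last two entries are interchanged. Then $w=t^{a-1}$. The first entry gives $v\equiv1$ modulo $\lambda$, while the $a$th entry gives $v\equiv-1$. This is impossible because $p$ is odd.

So $w=0$. The first entry gives $v=\zeta^{-k\alpha_1}$, and the second then gives
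\[\zeta^{k(\alpha_2-\alpha_1)}(1+p\zeta^k)\equiv1+p\zeta\pmod{\lambda^{p+1}}.\]
A difference of distinct $p$th roots of unity has valuation one. Reducing modulo $p$ gives $\alpha_2=\alpha_1$, and then the congruence gives $k=1$. The remaining entries give $\alpha_r=\alpha_1$ for all $r$. So every $\alpha_r$ is zero, $v=1$, and $\theta$ is the identity. This one reading does occur, and it contributes $\pm\psi$.
\end{proof}

Put $g_1=s_1$, $g_2=s_2^{-1}$ and $g_3=(g_1g_2)^{-1}$. Their images in the Frattini quotient are $(1,1)$, $(-2,-1)$ and $(1,0)$. They lie on three different lines, so $\sum\psi(g_i)=1$.

\begin{lemma}\label{l:null}
Let $g$ be one of $g_1,g_2,g_3$, and let $n$ be large. In each family, the homomorphism $\Pi\to\Aut(F_m)$ extends to a group $\Pi'\ge\Pi$ whose image centralizes $g$, and for which $H_a(\Pi)\to H_a(\Pi')$ is zero.
\end{lemma}

\begin{proof}
No nontrivial power of $g$ is conjugate into $A_0$. For $g_1$ and $g_2$ this can be seen in the Frattini quotient, and $g_3$ is a translation. So $\langle g\rangle$ freely permutes the $p^n$ wedge summands of $\Theta$, each of which has rank $p-1$. Thus $F$ has a basis $\{g^ku_l\}$ that is freely permuted by $\langle g\rangle$. The order of $g$ is at most $p^{\lceil n/2\rceil}$, so for large $n$ there are more than $a$ indices $l$.

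Let $C$ be the group of automorphisms of $F$ that commute with $g$. The group $F_m$ is the free product of $F$ with the fundamental group of the union of the legs. Extending by the identity on the second factor maps $C$ to the centralizer of $g$ in $\Aut(F_m)$. This is compatible with the action of $C$ on each coordinate of $\Pi(\langle g\rangle)$. So we may take $\Pi'=\Pi(\langle g\rangle)\rtimes C$.

The map $H_a(\Pi)\to H_a(\Pi')$ factors through the $C$-coinvariants of $H_a(\Pi(\langle g\rangle))$. By the K\"unneth theorem, this last module is a direct sum of copies of $H_1(F)^{\otimes a}$. Take a tensor of basis elements with first factor $g^ku_l$, and choose an index $l'$ that does not occur in it. Replace the first factor by $g^ku_{l'}$, and apply the element of $C$ given by $u_{l'}\mapsto u_{l'}u_l$. The new tensor changes by exactly the original one. So the coinvariants vanish.
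\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tors}(c)]
Fix $L$, and let $n$ be large. By Lemmas \ref{l:eval}(ii), \ref{l:diag} and \ref{l:null}, the homomorphisms $\bar\beta_{B_j}$ together give a surjection
\[J_{a+3}(X_m)\to J_{a+3}(\hat X_m)\to\F_p^L.\]
By \eqref{e:stable}, the group $H_{a+2}(\Aut(F_m);\Z_{(p)})$ has a finite order $p^c$ that does not depend on $n$ or $L$. By \eqref{e:J}, the image of
\[H_{a+3}(Q_m)\to H_{a+3}(\hat Q_m)\to\F_p^L\]
has dimension at least $L-c$. Both homology groups are finite, so both have $p$-rank at least $L-c$. They are isomorphic to the torsion subgroups of $H^i(Q_m;\Z)$ and $H^i(\hat Q_m;\Z)$, and $L$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:aut} and \ref{t:out}]
The connectivity statements are Corollaries \ref{c:three} and \ref{c:two}. For large $m$ the groups $H_4(Q_m)$ and $H_3(\hat Q_m)$ are finite. Hence, for large $m$, we have $H^i(Q_m;\Z)=0$ for $1\le i\le4$ and $H^i(\hat Q_m;\Z)=0$ for $1\le i\le3$.

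All the cohomology groups in question are finitely generated. If a sequence of them stabilized, its torsion subgroups would have bounded order. Theorem \ref{t:tors} rules this out for $H^4(\hat Q_m;\Z)$ by part (a), for both groups $H^5$ by part (b) as $p$ varies, and in every degree $i\ge6$ by part (c).
\end{proof}

\end{document}
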